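\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbf R}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\ef}{\hfill$\blacksquare$\vskip 3mm}

\begin{document}
\title{Solvability and regularity of Zhikov's thermistor system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Zhikov's thermistor system, in which the potential solves a $p$-Laplace equation whose exponent is a Lipschitz function of the temperature. No smallness is imposed on the data, on the coupling, or on the range of the exponent. In two dimensions we construct a solution that is regular up to the boundary. In three dimensions, if the exponent levels off at high temperature, we construct a solution that is regular in the interior and prove that every weak solution is. Without this assumption, interior singularities are confined to a closed set of zero capacity. The main tools are two estimates for the potential that require the exponent to be nearly constant only at most scales, and only on selected circles or planes.
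\end{abstract}

\section{Introduction}

A current heats the conductor that carries it, and the heat changes the conductor. This feedback governs thermistors and fuses. It also appears in lubrication and polymer moulding, where a liquid is warmed by its own friction. In each case a potential, or a pressure, solves an elliptic equation whose coefficients depend on the temperature. The temperature is driven by the dissipated power, which is a priori only integrable.

In the classical model Ohm's law is linear and only the conductivity varies. There is a well developed theory for this case \cite{Ci,AC}. When the conductivity stays between two positive constants, De Giorgi's theorem makes the potential H\"older continuous however rough the temperature is. For heat-conducting fluids with a temperature-dependent viscosity see \cite{BKM}.

Zhikov \cite{Z97,Z08} considered a conductor in which the temperature changes the \emph{exponent} of the constitutive law. Fluid models of this type were studied in \cite{BM,AR}. His system is
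\begin{equation}\label{sys}
\left\{\begin{array}{ll}
-\dv\big(|\na u|^{\sigma(\theta)-2}\na u\big)=f&\text{in }\Omega,\\[1mm]
-\Delta\theta=\lambda|\na u|^{\sigma(\theta)}&\text{in }\Omega,\\[1mm]
u=\theta=0&\text{on }\p\Omega .
\end{array}\right.
\end{equation}
Here $u$ is the potential, $\theta\ge0$ is the temperature and $\lambda>0$ is the coupling constant. We take $\Omega\subset\R^d$ bounded and smooth, $d=2,3$, and $f\in L^\infty(\Omega)$. Throughout,
\begin{equation}\label{H1}
\sigma\text{ is Lipschitz on }[0,\infty),\qquad 1<\alpha\le\sigma\le\beta<\infty .
\end{equation}
For part of the three dimensional result we also ask that $\sigma$ level off, in the sense that
\begin{equation}\label{H2}
|\sigma'|\le g\quad\text{for some bounded, nonincreasing }g\in L^1(0,\infty).
\end{equation}
This holds, for example, if $|\sigma'(s)|\le C(1+s)^{-1-\delta}$ with $\delta>0$, or if $\sigma$ is monotone and eventually convex or concave.

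The difficulty is that De Giorgi's theorem is no longer available. The regularity theory for a variable exponent starts from a logarithmic modulus of continuity of the exponent \cite{Z95,AM}. Without it, minimizers can be discontinuous and the Lavrentiev phenomenon can occur \cite{Z95,BDS}. An integrable heat source does not even make $\theta$ bounded.

Zhikov solved the planar problem for small $\lambda$ by a Meyers-type estimate \cite{Z97}. He later obtained generalized solutions without smallness, including in three dimensions \cite{Z08,Z11}. For these the heat source is read in divergence form, and it agrees with $\lambda|\na u|^{\sigma(\theta)}$ only if no energy is lost in the approximation. To our knowledge, solvability of \eqref{sys} as written for arbitrary $\lambda$, and regularity of its solutions, have remained open in both dimensions.

Our aim is to answer these questions for all $\lambda,f,\alpha,\beta$. For $d=2$, condition \eqref{H1} alone gives a solution that is regular up to the boundary (Theorem \ref{thm:2D}). For $d=3$, conditions \eqref{H1} and \eqref{H2} give a solution that is regular in the interior, and every weak solution has this regularity (Theorem \ref{thm:3D}). Two points are not settled in three dimensions. We obtain the boundary values only as traces, and without \eqref{H2} we cannot exclude a closed singular set of zero capacity.

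The strategy has a parallel in the work of Wang and Zhang \cite{WZ} on the Hele-Shaw-Cahn-Hilliard system with viscosity contrast. They isolate an estimate for the variable coefficient pressure equation and track precisely how it depends on the coefficient. The basic energy law then closes the argument in two dimensions, where it is scale invariant. In three dimensions they reduce regularity to H\"older continuity of the scalar. Here the relevant quantity at scale $r$ is the oscillation of the exponent multiplied by $\log(1/r)$. We cannot bound it at every scale, but we can bound it at enough scales. In the plane this follows from the energy, and in space from the superharmonicity of $\theta$.

Several ingredients are borrowed. Proposition \ref{prop:2D} is a form of hole filling \cite{Wi}. Selecting a good surface in a non-uniformly elliptic problem is a device used in \cite{Z11,BS}. Lemma \ref{lem:planes} is a version on planes of the exponential integrability in \cite{BrM}.

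Section 2 contains the two estimates for the potential, and Section 3 constructs approximate solutions. The planar problem is solved in Section 4 and the three dimensional problem in Section 5. The Appendix collects the results we quote and two lemmas of potential theory.

We write $B_r(x)$ for a ball, $Q_r(x)=x+(-r,r)^d$ for a cube, $\langle h\rangle_U$ for the mean of $h$ over $U$, and $\Gamma$ for the fundamental solution of $-\Delta$. Superharmonic functions are always taken lower semicontinuous.

\section{The estimate of the potential}

This section concerns the first equation alone, with a given measurable exponent $p$ taking values in $[\alpha,\beta]$. The dissipation and the flux are
\[
D=|\na u|^p,\qquad J=|\na u|^{p-2}\na u .
\]
We call $u$ a \emph{local solution} in an open set $U$ if $u\in W^{1,1}(U)\cap L^\infty(U)$, $D\in L^1(U)$, and
\[
\int J\cdot\na\varphi=\int f\varphi\qquad\text{for }\varphi=\eta\text{ and }\varphi=\eta u,
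\]
whenever $\eta$ is Lipschitz with compact support in $U$. The second choice of $\varphi$ is the local energy identity.

Let $U_t\Subset U$ be concentric balls or cubes of radius $t$. For almost every $t$ and all Lipschitz $\psi$,
\begin{equation}\label{green}
\int_{U_t}J\cdot\na(u-\psi)=\int_{\p U_t}(u-\psi)\,J\cdot\mathbf n+\int_{U_t}f(u-\psi).
\end{equation}
To see this, approximate the indicator of $U_t$ by cutoffs, first for $\psi$ in a countable dense subset of $C^1$. A general $\psi$ is then reached by approximation.

\begin{proposition}\label{prop:2D}
Let $d=2$ and let $p$ be continuous on $\R^2$. Let $u\in C^1(\overline\Omega)$ solve $-\dv J=f$ with $u=0$ on $\p\Omega$, and assume $\|u\|_{L^\infty}+\|f\|_{L^\infty}+\|D\|_{L^1}\le K$. Extend $u$ and $f$ by zero, and for $x_0\in\R^2$ set
\[
\phi(t)=\int_{B_t(x_0)}(1+D),\qquad \omega(t)=\osc_{\p B_t(x_0)}p .
\]
There is $t_0=t_0(\Omega)\in(0,1)$ such that
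\begin{equation}\label{hole}
\phi(t)\le C(K)\,t^{-2\omega(t)}\,t\phi'(t)\qquad\text{for a.e. }t\in(0,t_0).
\end{equation}
\end{proposition}

\pf Choose $t_0$ so that every component of $\R^2\setminus\Omega$ has diameter larger than $2t_0$. Then either $\overline{B_t}\subset\Omega$, or $u$ vanishes somewhere on $\p B_t$. Let $c$ be any value of $u$ on $\p B_t$ in the first case, and let $c=0$ in the second. In both cases $u-c$ times a radial cutoff is an admissible test function, so \eqref{green} holds with $\psi=c$. Also $|u-c|\le\int_{\p B_t}|\na u|$ on $\p B_t$. Therefore
\[
\phi(t)\le Ct^2+\int_{\p B_t}|\na u|\;\int_{\p B_t}|J| .
\]

Let $p_-$ and $p_+$ be the minimum and maximum of $p$ on $\p B_t$, and put $X=\langle1+D\rangle_{\p B_t}\ge1$. Then $t\phi'(t)=2\pi t^2X$. On the circle we have $|\na u|\le(1+D)^{1/p_-}$ and $|J|\le(1+D)^{1-1/p_+}$. Jensen's inequality gives
\[
\phi(t)\le Ct^2X^{1+1/p_--1/p_+}\le Ct^2X^{1+\omega(t)} .
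\]
This proves \eqref{hole} if $X\le t^{-2}$. If $X>t^{-2}$, then $t\phi'(t)\ge2\pi$ while $\phi(t)\le\pi+K$.\ef

In three dimensions we need much more than some positive rate of decay. The next result says that the mean dissipation grows by at most a fixed factor across an arbitrarily large ratio of scales.

\begin{proposition}\label{prop:3D}
Let $d=3$. There is $C_0=C_0(\alpha,\beta)$ such that for all $\kappa\in(0,\frac18]$ and $K\ge1$ one can find $\ep\in(0,\frac13)$ with the following property. Let $r\le\ep$ and $L=\log(1/r)$. Let $u$ be a local solution in $B_{8r}$ with $\|u\|_{L^\infty}+\|f\|_{L^\infty}+\|D\|_{L^1}\le K$. Suppose that there are a number $q\in[\alpha,\beta]$ and a superharmonic function $\zeta\ge0$ in $B_{8r}$ with
\begin{equation}\label{flat}
L\,|p-q|\le\zeta\quad\text{a.e. in }B_{8r},\qquad \inf_{B_r}\zeta\le\ep .
\end{equation}
Then
\begin{equation}\label{onestep}
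\langle D\rangle_{Q_{\kappa r}}\le C_0\max\{\langle D\rangle_{Q_r},\,1/\ep\}.
\end{equation}
\end{proposition}

\pf The constant $C_0$ will be fixed at the end. Suppose that for some $\kappa$ and $K$ the assertion fails with $\ep=1/n$ for all large $n$. Everything then depends on $n$, but we show the index only where it helps. Denote the number in \eqref{flat} by $q_n$, and pass to a subsequence with $q_n\to q$. Further subsequences are taken without mention.

\medskip
\textbf{Step 1}. Choice of a surface and rescaling.

Put $E=\max\{\langle D\rangle_{Q_r},n\}$ and $M=E^{1/q_n}$. For large $n$ we have $1\le M\le E\le r^{-4}=e^{4L}$. Let $G$ be the set given by Lemma \ref{lem:planes} for $\zeta(r\,\cdot)$ and $\delta=1/n$.

By Fubini's theorem, $\int_{\p Q_{tr}}D\le32r^2E$ for a set of $t\in(\frac12,1)$ of measure at least $\frac14$. For large $n$ we may choose such a $t$ with $\pm t\in G$. Write $\rho=tr$. After discarding a null set of $t$, we may also assume the following.
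\begin{itemize}
\item Formula \eqref{green} holds on $Q_\rho$.
\item The first inequality in \eqref{flat} holds almost everywhere on $\p Q_\rho$.
\item The restriction of $u$ to $\p Q_\rho$ is its trace. It lies in $W^{1,1}(\p Q_\rho)$, with tangential gradient bounded by $|\na u|$.
\end{itemize}

Let $Q=Q_1$ and $\Sigma=\p Q$. Regard $p$ and $\zeta$ as functions of $y=x/\rho$, and set
\[
w_n(y)=\frac{u(\rho y)-\langle u\rangle_{\p Q_\rho}}{\rho M},\qquad a=M^{p-q_n},\qquad J_n=a|\na w_n|^{p-2}\na w_n .
\]
Then $a|\na w_n|^p=D/E$. For large $n$ it follows that
\begin{gather}
\int_Qa|\na w_n|^p\le64,\qquad \int_\Sigma a|\na w_n|^p\le128,\label{en}\\
e^{-4\zeta}\le a\le e^{4\zeta},\qquad |p-q_n|\le\zeta/L,\qquad |w_n|\le e^{2L}.\label{pw}
\end{gather}
The failure of \eqref{onestep} implies
\begin{equation}\label{fail}
\int_{Q_{2\kappa}}a|\na w_n|^p\ge8\kappa^3C_0 .
\end{equation}

Put $G_n=G/t$, so that $\pm1\in G_n$ and $|\R\setminus G_n|\to0$. Lemma \ref{lem:planes} gives
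\begin{equation}\label{exp}
\|\zeta\|_{W^{1,5/4}(Q)}\to0,\qquad \int_{\overline Q\cap\{y_j=s\}}e^{\sqrt n\,\zeta}\le C\quad(s\in G_n,\ j=1,2,3).
\end{equation}
In particular $a\to1$ and $p\to q$ in measure, both in $Q$ and on $\Sigma$. Moreover, for each fixed $A$, the functions $e^{A\zeta}$ are bounded in $L^1(\Sigma)$ for large $n$.

The rescaled source $f_n=\rho Mf/E$ satisfies $|f_n|\le K\rho$ and $|f_nw_n|\le2K^2/E$. Hence, for uniformly bounded Lipschitz functions $\psi_n$,
\begin{equation}\label{green2}
\int_QJ_n\cdot\na(w_n-\psi_n)=\int_\Sigma(w_n-\psi_n)\,J_n\cdot\mathbf n+o(1).
\end{equation}

\medskip
\textbf{Step 2}. Compactness on the surface.

Fix $0<\tau<\min\{\frac18,\frac{\alpha-1}3\}$, and put $s_0=q-3\tau>1$ and $s=q+\tau$. We may assume $|q_n-q|\le\tau/2$. On $\Sigma$ write $|\na w_n|=F_1+F_2$, where $F_1$ is the part on $\{\zeta\le\tau L\}$ and $F_2$ is the rest.

Where $\zeta\le\tau L$ we have $p-s_0\ge\tau$. Young's inequality and \eqref{pw} give
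\[
F_1^{s_0}\le a|\na w_n|^p+e^{4\beta\zeta/\tau}.
\]
So $F_1$ is bounded in $L^{s_0}(\Sigma)$.

For $F_2$ use the inequality $z\le\eta az^p+(\eta a)^{-1/(p-1)}$, valid for $z\ge0$, with $\eta=e^{-2\beta L}$. Since $L<\zeta/\tau$ wherever $F_2\neq0$, we get
\[
F_2\le e^{-2\beta L}\big(a|\na w_n|^p+e^{A\zeta}\big),\qquad A=A(\alpha,\beta,\tau).
\]
Thus $\|F_2\|_{L^1(\Sigma)}\le Ce^{-2\beta L}$.

The function $w_n$ has mean zero on $\Sigma$, which is bi-Lipschitz to a sphere. The pointwise Poincar\'e inequality (\cite[Lemma 7.16]{GT}, applied in charts) gives
\[
|w_n|\le C\,I(F_1+F_2),\qquad IF(y)=\int_\Sigma|y-z|^{-1}F(z)\,dS(z).
\]
The operator $I$ is bounded on $L^1(\Sigma)$. It also maps $L^{s_0}(\Sigma)$ into $L^s(\Sigma)$, because $1/s_0-1/s<1/2$. By \eqref{pw},
\[
|w_n|\le C\,IF_1+C\min\{IF_2,e^{2L}\},
\]
and
\[
\int_\Sigma\min\{IF_2,e^{2L}\}^s\le Ce^{2L(s-1)}e^{-2\beta L}\le C .
\]
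So $w_n$ is bounded in $W^{1,1}(\Sigma)\cap L^s(\Sigma)$. Consequently $w_n\to b$ in $L^1(\Sigma)$ for some $b\in L^s(\Sigma)$.

Suppose that $\psi_n\to\psi$ uniformly, with $\psi$ bounded. By \eqref{pw},
\[
a|w_n-\psi_n|^p\le e^{7\zeta}\big(1+|w_n-\psi_n|^{q_n}\big).
\]
As $q_n\le s-\tau/2$, the right side is bounded in $L^m(\Sigma)$ for some $m>1$. Vitali's theorem yields
\begin{equation}\label{bdry}
\int_\Sigma a|w_n-\psi_n|^p\to\int_\Sigma|b-\psi|^q .
\end{equation}

\medskip
\textbf{Step 3}. Compactness in the cube.

Let $\chi_n=(1-\zeta)_+$. By \eqref{exp}, $\chi_n\to1$ in $W^{1,5/4}(Q)$. Where $\chi_n>0$ we have $e^{-4}\le a\le e^4$.

Let $T_k$ be truncation at heights $\pm k$, and put $s_1=\min\{\alpha,\frac54\}$. By \eqref{en}, the functions $\chi_nT_kw_n$ are bounded in $W^{1,s_1}(Q)$ for each $k$. Along a diagonal subsequence they converge weakly to some $z_k$. Then $T_kw_n\to z_k$ in measure, so $T_kz_{k+1}=z_k$. Also $\chi_n\na T_kw_n\rightharpoonup\na z_k$, and the trace of $z_k$ is $T_kb$.

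For a measurable set $U\subset Q$ define
\[
\mathcal I_n(U)=\int_U\frac ap|\na w_n|^p .
\]
For every bounded vector field $\xi$, Young's inequality gives
\[
\mathcal I_n(U)\ge\int_U\chi_n\Big(\na T_kw_n\cdot\xi-\frac1{p'}\,a^{-1/(p-1)}|\xi|^{p'}\Big).
\]
The right side tends to $\int_U(\na z_k\cdot\xi-|\xi|^{q'}/q')$. Taking the supremum over $\xi$, we obtain $\frac1q\int_U|\na z_k|^q\le\liminf\mathcal I_n(U)$.

With $U=Q$, this bound and the Poincar\'e inequality with a boundary term show that $z_k$ is bounded in $W^{1,q}(Q)$. Hence $z_k$ converges weakly to some $w\in W^{1,q}(Q)$ with trace $b$, and
\begin{equation}\label{lsc}
\frac1q\int_U|\na w|^q\le\liminf_{n\to\infty}\mathcal I_n(U)\qquad\text{for every measurable }U\subset Q.
\end{equation}

\medskip
\textbf{Step 4}. Comparison and conclusion.

The weight $a$ need not be bounded in $L^1(Q)$, so we cannot compare $w_n$ with a fixed smooth function. Given $\psi\in C^\infty(\R^3)$, we use instead
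\[
\psi_n(y)=\psi\big(\pi_n(y_1),\pi_n(y_2),\pi_n(y_3)\big),\qquad \pi_n(z)=\int_0^z\mathbf 1_{G_n}.
\]
On $\overline Q$ these functions are uniformly Lipschitz, $\psi_n\to\psi$ uniformly, and $\na\psi_n\to\na\psi$ in measure. Moreover $\na\psi_n=0$ almost everywhere outside
\[
H_n=\{y\in Q:\ y_j\in G_n\text{ for some }j\}.
\]
By \eqref{exp} and Fubini's theorem, $\int_{H_n}a^2\le C$ for large $n$. Therefore
\begin{equation}\label{rec}
\int_Q\frac ap|\na\psi_n|^p\to\frac1q\int_Q|\na\psi|^q .
\end{equation}

By convexity,
\[
\frac ap|\na w_n|^p\le\frac ap|\na\psi_n|^p+J_n\cdot\na(w_n-\psi_n).
\]
For $\eta\in(0,1)$ we also have
\[
|w_n-\psi_n|\,|J_n|\le\eta\,a|\na w_n|^p+\eta^{1-\beta}a|w_n-\psi_n|^p .
\]
Combining these with \eqref{en}, \eqref{green2}, \eqref{bdry} and \eqref{rec}, we find
\[
\limsup_{n\to\infty}\mathcal I_n(Q)\le\frac1q\int_Q|\na\psi|^q+128\eta+\eta^{1-\beta}\int_\Sigma|b-\psi|^q .
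\]
By density this holds for all $\psi\in W^{1,q}(Q)$. Take $\psi$ with trace $b$ and let $\eta\to0$. In view of \eqref{lsc}, $w$ minimizes $\int_Q|\na w|^q$ for its boundary values, and $\mathcal I_n(Q)\to\frac1q\int_Q|\na w|^q\le64$.

Now subtract \eqref{lsc} with $U=Q\setminus Q_{2\kappa}$ and use Lemma \ref{lem:known}(ii). This gives
\[
\limsup_{n\to\infty}\int_{Q_{2\kappa}}a|\na w_n|^p\le\frac\beta q\int_{Q_{2\kappa}}|\na w|^q\le C_1(\alpha,\beta)\,\kappa^3 .
\]
With $C_0=C_1$ this contradicts \eqref{fail}.\ef

\noindent{\it Remark:} Condition \eqref{flat} allows $p$ to take any value in $[\alpha,\beta]$ on a small set. The danger is a thin fibre on which the exponent is large and which carries much of the current. Lemma \ref{lem:planes} shows that most planes see no such fibre, and the functions $\psi_n$ vary only across those planes. This is where the dimension enters.

\section{Approximate solutions}

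We now solve the system with a truncated heat source,
\begin{equation}\label{app}
\left\{\begin{array}{l}
-\dv\big(|\na u_n|^{\sigma(\theta_n)-2}\na u_n\big)=f,\\[1mm]
-\Delta\theta_n=\mu_n:=\lambda\min\{D_n,n\},\qquad D_n=|\na u_n|^{\sigma(\theta_n)},\\[1mm]
u_n=\theta_n=0\quad\text{on }\p\Omega .
\end{array}\right.
\end{equation}

\begin{theorem}\label{thm:app}
Assume \eqref{H1}. For every $n$, system \eqref{app} has a solution $u_n,\theta_n\in C^1(\overline\Omega)$ with $\theta_n\ge0$. It satisfies
\begin{equation}\label{unif}
\|u_n\|_{L^\infty}+\|D_n\|_{L^1}+\|\theta_n\|_{W^{1,5/4}}\le K
\end{equation}
with $K$ independent of $n$.
\end{theorem}

\pf The proof is a standard fixed point argument.

\medskip
\textbf{Step 1}. Bounds that do not depend on the exponent.

For a Lipschitz exponent $p$ with values in $[\alpha,\beta]$, let $u$ be the unique minimizer of $\int(|\na u|^p/p-fu)$ in $W_0^{1,p(\cdot)}(\Omega)$. Test its equation with $(u-k)_+$, $k\ge0$, and write $A_k=\{u>k\}$. The inequalities of Poincar\'e and Young give
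\[
\int_{A_k}D\le C\int_{A_k}|\na u|\le\frac12\int_{A_k}D+C|A_k| .
\]
Hence $\int_{A_k}(D+|\na u|)\le C|A_k|$. By Sobolev's inequality,
\[
(h-k)|A_h|^{1-1/d}\le C|A_k|\qquad\text{for }h>k,
\]
and Stampacchia's iteration gives $u\le C$. The same argument applies to $-u$. So $\|u\|_{L^\infty}+\|D\|_{L^1}\le C(\alpha,f,\Omega)$.

\medskip
\textbf{Step 2}. The fixed point.

Solutions of the Dirichlet problem $-\Delta\theta=\mu$ with $0\le\mu\le\lambda n$ are nonnegative and satisfy $\|\theta\|_{C^{1,1/2}}\le C_n$. Let $\mathcal X$ be the set of all nonnegative functions obeying this bound. It is convex and compact in $C^1(\overline\Omega)$.

Given $\theta\in\mathcal X$, let $u$ be as in Step 1 with $p=\sigma(\theta)$. Let $\mathcal T\theta\in\mathcal X$ solve the Dirichlet problem with source $\lambda\min\{D,n\}$. By Lemma \ref{lem:known}(i), $u$ stays in a compact subset of $C^1(\overline\Omega)$. Together with the uniqueness of $u$, this shows that $\mathcal T$ is continuous. Schauder's theorem provides a fixed point.

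Finally, $\|\theta_n\|_{W^{1,5/4}}\le C\|\mu_n\|_{L^1}$, because $\frac54<\frac d{d-1}$.\ef

\section{H\"older bound and global regularity in 2D}

By Lemma \ref{lem:known}, any uniform H\"older bound on $\theta_n$ removes the truncation. In this section we derive such a bound from the energy alone.

\begin{theorem}\label{thm:2D}
Let $d=2$ and assume \eqref{H1}. For every $\lambda>0$ and $f\in L^\infty(\Omega)$, system \eqref{sys} has a solution with $u\in C^{1,\gamma}(\overline\Omega)$ and $\theta\in C^{2,\gamma}(\overline\Omega)$ for some $\gamma>0$.
\end{theorem}

\pf Extend $u_n$ and $\theta_n$ by zero, and put $p=\sigma(\theta_n)$. All constants below are independent of $n$ and of the centre $x_0\in\R^2$. By Lemma \ref{lem:circles} and \eqref{unif}, the function $\omega$ of Proposition \ref{prop:2D} satisfies
\[
\int_0^\infty\omega(t)\,\frac{dt}t\le A
\]
for some constant $A>0$.

Let $r<t_0^2$ and $L=\log(1/r)$. For the measure $dt/t$, the interval $(r,\sqrt r)$ has measure $L/2$, and the set $\{\omega>4A/L\}$ has measure at most $L/4$. On the rest of the interval we have $t^{-2\omega(t)}\le e^{8A}$. There \eqref{hole} gives $(\log\phi)'\ge c/t$ with $c>0$. Since $\phi$ is nondecreasing, integration yields $\phi(r)\le\phi(t_0)e^{-cL/4}$. Hence
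\begin{equation}\label{morrey2}
\int_{B_r(x_0)}D_n\le Cr^{c/4}\qquad\text{for all }x_0\in\R^2,\ 0<r<1.
\end{equation}

By \eqref{morrey2}, $\Gamma*\mu_n$ is bounded in a H\"older space on $\overline\Omega$. The difference $\Gamma*\mu_n-\theta_n$ is harmonic with the same boundary values, so it too is bounded in a H\"older space. Thus $\theta_n$ and $\sigma(\theta_n)$ are uniformly H\"older continuous on $\overline\Omega$.

Lemma \ref{lem:known}(i) now bounds $u_n$ in $C^{1,\gamma}(\overline\Omega)$. In particular $D_n\le n$ for large $n$, and then $(u_n,\theta_n)$ solves \eqref{sys}. Its heat source is H\"older continuous, so the Schauder estimates give $\theta_n\in C^{2,\gamma}(\overline\Omega)$, possibly with a smaller $\gamma$.\ef

\section{A refined regularity criterion in 3D}

If the exponent is a constant $q$, the equations are invariant under
\[
u\mapsto\ell^{2/q-1}u(\ell x),\qquad\theta\mapsto\theta(\ell x),\qquad f\mapsto\ell^{3-2/q}f(\ell x).
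\]
This multiplies $\int D$ by $\ell^{2-d}$. So the energy is critical for $d=2$ and supercritical for $d=3$. In three dimensions we use a different scale invariant quantity, namely the increase of $\inf_{B_r}\theta$ as $r$ decreases.

Fix a concave, nondecreasing, Lipschitz function $\Phi$ with $\Phi(0)=0$ and
\begin{equation}\label{Phi}
|\sigma(s)-\sigma(s')|\le|\Phi(s)-\Phi(s')|\qquad\text{for all }s,s'\ge0 .
\end{equation}
Under \eqref{H1} we can take $\Phi(s)=s\operatorname{Lip}(\sigma)$. Under \eqref{H2} we take $\Phi(s)=\int_0^sg$, which is \emph{bounded}.

\begin{theorem}\label{thm:crit}
Let $d=3$ and assume \eqref{H1}. Let $\theta\ge0$, and let $u$ be a local solution in $\Omega$ with $p=\sigma(\theta)$. Suppose that
\[
0\le-\Delta\theta\le\lambda D,\qquad \|u\|_{L^\infty}+\|f\|_{L^\infty}+\|D\|_{L^1}+\|\theta\|_{L^1}\le K .
\]
For every $x_0\in\Omega$ and $V>0$ there are $\rho,\gamma,C>0$ such that
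\begin{equation}\label{crit}
\inf_{B_\rho(x_0)}\Phi(\theta)\le V
\end{equation}
implies
\[
\|\theta\|_{W^{1,\infty}(B_\rho(x_0))}+\|u\|_{C^{1,\gamma}(B_{\rho/2}(x_0))}\le C .
\]
These constants depend only on $V,K,\lambda,\alpha,\beta,\operatorname{Lip}(\Phi)$ and $\operatorname{dist}(x_0,\p\Omega)$.
\end{theorem}

\pf Fix $\kappa\le\frac18$ so small that $C_0\le\kappa^{-1/8}$, and let $\ep$ be given by Proposition \ref{prop:3D}. Fix $R\le\ep$ with $B_{16R}(x_0)\subset\Omega$. Put $r_k=\kappa^kR$ and $\mu=-\Delta\theta$. The function $v=\Phi(\theta)$ is nonnegative and superharmonic. For $x\in B_R(x_0)$ define
\[
E_k(x)=\max\Big\{\frac1\ep,\ \max_{0\le j\le k}\langle D\rangle_{Q_{r_j}(x)}\Big\},\qquad
\omega_k(x)=\inf_{B_{r_k}(x)}v-\inf_{B_{8r_k}(x)}v .
\]

Call $k$ \emph{good at $x$} if $\omega_k(x)\log(1/r_k)\le\ep$. In that case \eqref{Phi} shows that \eqref{flat} holds on $B_{8r_k}(x)$ with
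\[
q=\sigma\Big(\inf_{B_{8r_k}(x)}\theta\Big),\qquad \zeta=\log(1/r_k)\Big(v-\inf_{B_{8r_k}(x)}v\Big).
\]
Proposition \ref{prop:3D} and the inclusion $Q_{r_{k+1}}\subset Q_{r_k}$ therefore give
\begin{equation}\label{steps}
E_{k+1}\le\kappa^{-1/8}E_k\quad\text{if $k$ is good},\qquad E_{k+1}\le\kappa^{-3}E_k\quad\text{always}.
\end{equation}

\medskip
\textbf{Step 1}. A subcritical bound persists to all smaller scales.

We claim that there is $k_*$ such that, for $k\ge k_*$ and $x\in B_R(x_0)$,
\begin{equation}\label{persist}
E_k(x)\le r_k^{-1/2}\quad\Longrightarrow\quad E_{k+1}(x)\le r_{k+1}^{-1/2}.
\end{equation}
Write $r=r_k\le R/16$, and let all balls be centred at $x$. The hypothesis gives $\mu(B_t)\le Cr^{-1/2}t^3$ for $r\le t\le R$. In $B_R$ decompose
\[
\theta=h+\theta_1+\theta_2,\qquad\theta_1=\Gamma*(\mu\mathbf 1_{B_{16r}}),\qquad\theta_2=\Gamma*(\mu\mathbf 1_{B_R\setminus B_{16r}}).
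\]
Here $h$ is harmonic and $\|h\|_{L^1(B_R)}\le C$. On $B_{8r}$ we have $|\na h|\le C$ and
\[
|\na\theta_2|\le C\int_{B_R\setminus B_{16r}}|y-x|^{-2}\,d\mu(y)\le Cr^{-1/2}.
\]
Moreover $\theta_1\ge0$ and $\langle\theta_1\rangle_{B_r}\le Cr^{-1}\mu(B_{16r})\le Cr^{3/2}$. Hence
\[
\inf_{B_r}\theta-\inf_{B_{8r}}\theta\le\langle\theta_1\rangle_{B_r}+\osc_{B_{8r}}(h+\theta_2)\le Cr^{1/2}.
\]
Since $\Phi$ is monotone and Lipschitz, $\omega_k(x)\le Cr_k^{1/2}$. So $k$ is good once $k_*$ is large, and \eqref{steps} gives \eqref{persist}.

\medskip
\textbf{Step 2}. A subcritical bound is reached.

Let $k_0\ge k_*$ be a large integer with $\kappa^{k_0}\le R$. Choose an integer $N\ge64V\ep^{-1}\log(1/\kappa)$. Set $k_i=32^ik_0$ and $\rho=r_{k_N}$.

Because $B_{8r_{k+1}}\subset B_{r_k}$, the sum of the $\omega_k$ is bounded by a telescoping sum. Thus \eqref{crit} gives
\[
\sum_{k<k_N}\omega_k(x_0)\le\inf_{B_{8\rho}(x_0)}v\le V .
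\]
Hence there is $m\in\{k_1,\dots,k_N\}$ with
\[
\sum_{m/32\le k<m}\omega_k(x_0)\le V/N .
\]
For $k\le m$ we have $\log(1/r_k)\le2m\log(1/\kappa)$. So the number of indices in $[m/32,m)$ that are not good at $x_0$ is at most
\[
\frac{2m\log(1/\kappa)\,V}{\ep N}\le\frac m{32}.
\]
Altogether, at most $m/16$ of the indices $k<m$ are not good at $x_0$. By \eqref{steps},
\[
E_m(x_0)\le\kappa^{-m/8-3m/16}E_0(x_0)\le Cr_m^{-5/16}.
\]

If $x\in B_\rho(x_0)$ and $1\le j\le m$, then $Q_{r_j}(x)\subset Q_{r_{j-1}}(x_0)$. The mean of $D$ over $Q_{r_0}(x)$ is controlled by $K$. Therefore $E_m(x)\le Cr_m^{-5/16}$, with $C$ independent of $k_0$. We fix $k_0$ so large that this gives $E_m(x)\le r_m^{-1/2}$.

\medskip
\textbf{Step 3}. Conclusion.

By \eqref{persist}, $E_k(x)\le r_k^{-1/2}$ for all $k\ge m$ and $x\in B_\rho(x_0)$. Since $m\le k_N$, it follows that
\[
\mu(B_t(x))\le Ct^{5/2}\qquad\text{for }x\in B_\rho(x_0),\ 0<t\le R .
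\]
So $\Gamma*\mu$ and $|\na\Gamma|*\mu$, with $\mu$ restricted to $B_{2R}(x_0)$, are bounded on $B_\rho(x_0)$. This bounds $\theta$ in $W^{1,\infty}(B_\rho(x_0))$. The exponent $\sigma(\theta)$ is then Lipschitz there, and Lemma \ref{lem:known}(i) gives the bound on $u$.\ef

By a \emph{weak solution} we mean a pair $(u,\theta)$ such that $0\le\theta\in L^1(\Omega)$, $u$ is a local solution in $\Omega$ with $p=\sigma(\theta)$, and $-\Delta\theta=\lambda D$ in the sense of distributions. We call a pair \emph{regular} in an open set if each point of the set has a neighbourhood in which $u\in C^{1,\gamma}$ and $\theta\in C^{2,\gamma}$ for some $\gamma>0$.

\begin{theorem}\label{thm:3D}
Let $d=3$, $\lambda>0$ and $f\in L^\infty(\Omega)$, and assume \eqref{H1}.
\begin{enumerate}
\item[(a)] If \eqref{H2} holds, then \eqref{sys} has a weak solution with $u\in W_0^{1,\alpha}(\Omega)$ and $\theta\in W_0^{1,5/4}(\Omega)$. Every weak solution is regular in $\Omega$.
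\item[(b)] Without \eqref{H2}, every weak solution is regular outside $Z=\{\theta=\infty\}$. This set is relatively closed and has zero capacity. There is also a pair in the spaces of (a), with $D\in L^1(\Omega)$, which is regular outside such a set $Z$ and solves \eqref{sys} up to an additional nonnegative heat source carried by $Z$.
\end{enumerate}
\end{theorem}

\pf Consider first a weak solution. In case (a), condition \eqref{crit} holds at every point with $V=1+\sup\Phi$. In case (b), it holds with $V=1+\Phi(\theta(x_0))$ whenever $\theta(x_0)<\infty$. Near each such point Theorem \ref{thm:crit} shows that $D$ is H\"older continuous, and the Schauder estimates give $\theta\in C^{2,\gamma}$. In particular $\Omega\setminus Z$ is open. The set on which a superharmonic function is infinite has zero capacity.

For existence, take the solutions of Theorem \ref{thm:app}. Along a subsequence, $u_n\rightharpoonup u$ in $W_0^{1,\alpha}$. Likewise $\theta_n\rightharpoonup\theta$ in $W_0^{1,5/4}$, and $\theta_n\to\theta$ in $L^1$. The limit $u$ is bounded and $\theta$ is superharmonic.

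In case (a), Theorem \ref{thm:crit} applies to $(u_n,\theta_n)$ at every point, uniformly in $n$. In case (b), let $\theta(x_0)<\infty$, and take $V=1+\Phi(\theta(x_0))$ with the corresponding $\rho$. Then
\[
\inf_{B_\rho(x_0)}\theta_n\le\langle\theta_n\rangle_{B_\rho(x_0)}\to\langle\theta\rangle_{B_\rho(x_0)}\le\theta(x_0),
\]
so \eqref{crit} holds for large $n$.

Near each of these points $\na u_n$ and $\theta_n$ converge uniformly, and the truncation in \eqref{app} is inactive for large $n$. Hence $(u,\theta)$ is regular and solves both equations in $\Omega$ in case (a), and in the open set $\Omega\setminus Z$ in case (b). Fatou's lemma gives $D\in L^1(\Omega)$. In case (a) the local energy identity holds because $u\in C^1(\Omega)$.

In case (b), the fluxes $|\na u_n|^{\sigma(\theta_n)-2}\na u_n$ are bounded in $L^{\beta'}$ and converge almost everywhere. So the first equation holds in all of $\Omega$. Finally, $-\Delta\theta$ is a nonnegative measure that equals $\lambda D$ outside the null set $Z$.\ef

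\section{Appendix}

We begin with the regularity results quoted above.

\begin{lemma}\label{lem:known}
(i) {\rm\cite{Fan}} Let $p$ be H\"older continuous on a bounded open set $U$, with values in $[\alpha,\beta]$, and let $f\in L^\infty(U)$. Let $u\in W^{1,p(\cdot)}(U)\cap L^\infty(U)$ solve $-\dv(|\na u|^{p-2}\na u)=f$. Then $u\in C^{1,\gamma}(U')$ for each $U'\Subset U$. If $U$ is smooth and $u\in W_0^{1,p(\cdot)}(U)$, then $u\in C^{1,\gamma}(\overline U)$. The exponent $\gamma$ and the norms depend only on $\alpha,\beta$, the sets, the H\"older exponent and norm of $p$, and $\|u\|_{L^\infty}+\|f\|_{L^\infty}+\|D\|_{L^1}$.

(ii) {\rm\cite{DB}} If $q\in[\alpha,\beta]$ and $w$ is $q$-harmonic in $Q_1\subset\R^3$, then
\[
\sup_{Q_{1/2}}|\na w|^q\le C(\alpha,\beta)\int_{Q_1}|\na w|^q .
\]
\end{lemma}

\begin{lemma}\label{lem:circles}
Let $d=2$. Let $0\le\mu\in L^\infty(\Omega)$, and let $\theta$ solve $-\Delta\theta=\mu$ with $\theta=0$ on $\p\Omega$. Extend $\theta$ by zero. Then for every $x_0\in\R^2$,
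\[
\int_0^\infty\osc_{\p B_t(x_0)}\theta\;\frac{dt}t\le C\|\mu\|_{L^1},
\]
where $C$ is an absolute constant.
\end{lemma}

\pf On $\R^2$ we have $-\Delta\theta=\mu-\mu_\p$, where $\mu_\p=-\p_{\mathbf n}\theta\,dS$ is a nonnegative measure on $\p\Omega$ with the same mass as $\mu$. Since $\theta$ has compact support, $\theta=\Gamma*(\mu-\mu_\p)$. For $\ell=|y-x_0|$,
\[
\osc_{\p B_t(x_0)}\Gamma(\cdot-y)=\frac1{2\pi}\log\frac{t+\ell}{|t-\ell|}.
\]
The integral of the right side against $dt/t$ is finite and does not depend on $\ell>0$. It vanishes for $\ell=0$. Integrating in $y$ against $\mu+\mu_\p$ proves the lemma.\ef

\begin{lemma}\label{lem:planes}
There are absolute constants $\delta_0,C>0$ with the following property. Let $\zeta\ge0$ be superharmonic in $B_8\subset\R^3$, with $\inf_{B_1}\zeta\le\delta$ for some $\delta\in(0,\delta_0]$. Then $\|\zeta\|_{W^{1,5/4}(B_2)}\le C\delta$. Moreover, there is a measurable set $G\subset\R$ with $|\R\setminus G|\le C\sqrt\delta$ such that
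\[
\int_{B_2\cap\{y_j=t\}}e^{\zeta/\sqrt\delta}\le C\qquad\text{for }t\in G,\ j=1,2,3 .
\]
\end{lemma}

\pf For $x\in B_1$ we have $B_4\subset B_5(x)\subset B_8$. The mean value inequality therefore gives $\int_{B_4}\zeta\le C\delta$. Let $\nu$ be the restriction of $-\Delta\zeta$ to $B_3$. Testing with a cutoff gives $\nu(B_3)\le C\delta$.

In $B_3$ we have $\zeta=\Gamma*\nu+h$, where $h$ is harmonic and $\|h\|_{L^1(B_3)}\le C\delta$. Hence $\|h\|_{C^1(B_2)}\le C\delta$. Since $\Gamma\in W^{1,5/4}_{\rm loc}$, the first assertion follows. We also obtain, for $y\in B_2$,
\[
\zeta(y)\le C\delta+\sum_{k\ge0}\zeta_k(y),\qquad \zeta_k(y)=2^k\nu\big(B_{2^{-k}}(y)\big).
\]

Let $G$ be the set of $t$ for which
\[
\nu\big(\{|y_j-t|<\ell\}\big)\le\sqrt\delta\,\ell\qquad\text{for all }\ell>0\text{ and }j=1,2,3.
\]
The weak type bound for the one dimensional maximal function, applied to the three projections of $\nu$, gives $|\R\setminus G|\le C\sqrt\delta$.

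Let $P=B_2\cap\{y_j=t\}$ with $t\in G$. The definition of $G$ and Fubini's theorem give
\[
\sup_P\zeta_k\le\sqrt\delta,\qquad\int_P\zeta_k\le2^k\cdot\pi4^{-k}\cdot\sqrt\delta\,2^{-k}=\pi\sqrt\delta\,4^{-k}.
\]
For small $\delta_0$ and every integer $m\ge0$, it follows that $\zeta\le(m+1)\sqrt\delta+\sum_{k\ge m}\zeta_k$ on $P$. By Chebyshev's inequality,
\[
\big|\{y\in P:\ \zeta>(m+2)\sqrt\delta\}\big|\le5\cdot4^{-m}.
\]
Since $e<4$, summing over $m$ completes the proof.\ef

\end{document}
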